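\documentclass[reprint,aps,pra,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{braket}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}
\newcommand{\nkd}[3]{[\![#1,#2,#3]\!]}
\newcommand{\CNOT}{\mathrm{CNOT}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The smallest stabilizer code with a fault-tolerant \texorpdfstring{$T$}{T} gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that five qubits are necessary and sufficient for a stabilizer code to have a unitary logical $T$ gate in which every single fault is detected or harmless.
In particular, we give such a gate on the \nkd{5}{1}{3} code, using fourteen two-qubit gates and no ancillas or measurements.
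The previous record under this fault model was the \nkd{10}{1}{2} morphed Reed-Muller code.
We also treat gates that, like the one on the \nkd{10}{1}{2} code, consist of a single layer of diagonal unitaries.
We prove that implementing a rotation by $2\pi/2^d$ on one encoded qubit in this way requires exactly $d(d+3)/2$ physical qubits, where morphed Reed-Muller codes use $2^d+d-1$.
For the $T$ gate, this gives an optimal \nkd{9}{1}{2} code.
\end{abstract}

\maketitle

A quantum computer needs a non-Clifford gate, and this gate is usually the hardest one to protect.
No error-detecting code has a universal set of transversal gates~\cite{eastin2009}, and a distance-three stabilizer code with a transversal $T$ gate needs fifteen qubits~\cite{koutsioumpas2022}.
Smaller codes become available if we allow multi-qubit gates and ask only that a fault be detected.
It is then natural to ask how small such a code can be.

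Vasmer and Kubica~\cite{vasmer2022} morphed the 15-qubit Reed-Muller code into a \nkd{10}{1}{2} code whose logical $T$ gate tolerates any single fault in this sense.
Their code has since been used for code switching in an ion trap~\cite{pogorelov2025} and in protocols for preparing $\ket{\sqrt T}$ states~\cite{yenilen2026}.
Shen, Wang, and Cao~\cite{shen2023} later found an \nkd{8}{1}{2} code whose $T$ gate maps detectable errors to detectable errors, although a fault on its two-qubit gate can cause an undetected logical error~\cite{zoo}.
To our knowledge these are the smallest examples so far.
Other recent constructions use measured flag ancillas~\cite{dasu2026}, syndrome measurements on larger codes~\cite{bharti2026}, or layers of few-qubit gates on several partitions of a code~\cite{dua2026}.

We settle the question for unitary circuits.
We construct a logical $T$ gate on the five-qubit code that acts only on its five qubits and tolerates an arbitrary error on the support of any one gate.
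We then prove that no stabilizer code on four or fewer qubits has a fault-tolerant non-Clifford gate, whatever the depth of the circuit and the size of its gates.
Yoder, Takagi, and Chuang~\cite{yoder2016} showed that an ancilla-free $T$ gate on the five-qubit code cannot \emph{correct} every single fault.
Our circuit shows that detection is nevertheless possible.

The gate of Ref.~\cite{vasmer2022} has the additional property of being a single layer of diagonal unitaries.
It belongs to a family of \nkd{2^d+d-1}{1}{2} codes that implement $R_d=\mathrm{diag}(1,e^{2\pi i/2^d})$, where $R_3=T$.
We find the optimal length in this setting too, for every $d\geq2$.
It is $d(d+3)/2$, which is quadratic in $d$ rather than exponential.

In \cref{sec:ft} we define fault tolerance and reduce it to a condition on each gate.
\Cref{sec:five} presents the five-qubit circuit, verifies it, and states the matching lower bound.
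\Cref{sec:layer} covers single-layer gates, and \cref{sec:conc} lists some open problems.
The proofs of the lower bounds are in the appendices.

\section{Fault tolerance by error detection \label{sec:ft}}

Let $V$ be the encoding isometry of an $n$-qubit code.
A set of qubits $A$ is \emph{correctable} for $V$ if $V^\dagger EV\propto I$ for every operator $E$ supported on $A$~\cite{knill1997}.
The code has distance at least two exactly when each single qubit is correctable.

Consider a unitary circuit $U=U_m\cdots U_1$ that implements a logical gate $\overline U$, meaning that $UV=V\overline U$.
Any ancillas of the circuit count among the $n$ qubits.
A \emph{fault} is an arbitrary operator applied to the support of one gate just after that gate, or to one qubit at any time.
We call the circuit \emph{fault-tolerant} if every circuit $U'$ obtained by inserting one fault satisfies
\begin{equation}
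	V^\dagger U'V\propto\overline U .
	\label{eq:ft}
\end{equation}
The constant of proportionality may be zero.
Thus, if we measure the stabilizers at the end and discard the state when the syndrome is non-trivial, then one fault never corrupts an accepted state.
This is the criterion used in Refs.~\cite{vasmer2022,menendez2023}.
As in Ref.~\cite{vasmer2022}, the length of a code does not include qubits used to measure its stabilizers.

Write $V_j=U_j\cdots U_1V$ for the encoding after $j$ gates, and $A_j$ for the support of $U_j$.

\begin{lemma}
	The circuit is fault-tolerant if and only if the code has distance at least two and $A_j$ is correctable for $V_{j-1}$ for every $j$.
	\label{lem:ft}
\end{lemma}

\begin{proof}
	We have $V^\dagger U_m\cdots U_{j+1}=\overline UV_j^\dagger$.
	So for a fault $E$ after $U_j$, \cref{eq:ft} says that $V_j^\dagger EV_j\propto I$.
	Conjugation by $U_j$ permutes the operators supported on $A_j$, and therefore $A_j$ is correctable for $V_j$ exactly when it is correctable for $V_{j-1}$.
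	This proves necessity.
	For sufficiency, it remains to show that single qubits stay correctable, which we do by induction on $j$.
	A qubit in $A_j$ is correctable for $V_j$ because $A_j$ is.
	An operator on any other qubit commutes with $U_j$, so that qubit also remains correctable.
\end{proof}

It follows that fault-tolerant circuits can be composed with no check between them.
Moreover, a gate can be replaced by any circuit on the same qubits that implements it.

\begin{example}
	The $T$ gate of the \nkd{10}{1}{2} code consists of seven $T^{\pm1}$ gates and one $CCZ$ gate.
	The three qubits of the $CCZ$ gate form a correctable set, so the circuit is fault-tolerant.
	The $T$ gate of the \nkd{8}{1}{2} code includes a gate on two qubits that support $\overline Z$~\cite{zoo}, so it does not satisfy \cref{eq:ft}.
\end{example}

\section{A \texorpdfstring{$T$}{T} gate on five qubits \label{sec:five}}

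In this section we prove our main result.

\begin{theorem}
	The \nkd{5}{1}{3} code has a fault-tolerant logical $T$ gate consisting of fourteen two-qubit gates and five single-qubit gates.
	\label{thm:five}
\end{theorem}

\subsection{The code and the circuit}

Let $\omega=e^{i\pi/4}$, and let $x,y,s,t$ be bits.
Sums inside kets and square brackets are taken modulo two, and $[v]\in\{0,1\}$ denotes the value of a parity $v$ as an integer.
We work with encodings of the form
\begin{equation}
	\ket x\mapsto\frac1{\sqrt8}\sum_{y,s,t}\omega^{f(x,y,s,t)}\ket{\ell_1,\ldots,\ell_5},
	\label{eq:form}
\end{equation}
where $f$ is defined modulo eight and the $\ell_j$ are parities of $(x,y,s,t)$ that together determine all four bits.
The initial encoding $V$ has
\begin{equation}
\begin{split}
	\ell&=(s,\;y+s,\;t,\;y+t,\;x+y),\\
	f_0&=4(xy+xs+xt+st).
\end{split}
	\label{eq:code}
\end{equation}
By flipping $s$, $t$, and $y$ in turn, we see that its stabilizer group is
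\begin{equation}
	\langle ZZZZI,\;XXIZZ,\;IZXXZ,\;-ZYIXY\rangle ,
	\label{eq:stab}
\end{equation}
with $\overline Z=Z_1Z_2Z_5$ and $\overline X=Z_1Z_4X_5$.
The single-qubit errors have the following syndromes:
\begin{center}
\begin{tabular}{c|ccccc}
	&1&2&3&4&5\\\hline
	$X$&1001&1011&1000&1100&0111\\
	$Y$&1101&1110&1010&1111&0110\\
	$Z$&0100&0101&0010&0011&0001
\end{tabular}
\end{center}
These are distinct and nonzero, so $V$ encodes the \nkd{5}{1}{3} code~\cite{laflamme1996,bennett1996}, which is unique up to single-qubit Clifford gates and permutations~\cite{calderbank1998}.

Besides $T$ and $\CNOT_{jk}$ (control $j$, target $k$), we use two gates.
The first is
\begin{equation}
	P_{jk}=\mathrm{diag}(1,\omega,\omega,1)=\CNOT_{jk}\,T_k\,\CNOT_{jk},
\end{equation}
which adds $[\ell_j+\ell_k]$ to $f$.
The second is the Clifford gate $M_{jk}=H_jH_kP_{jk}^2H_jH_k$.
It acts as $1$ when $X_jX_k=1$ and as $i$ when $X_jX_k=-1$.
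\Cref{tab:circuit} gives the circuit.
Since $P_{jk}^2=S_jS_k\,CZ_{jk}$, the circuit can be rewritten with twenty $\CNOT$ gates, eleven $T^{\pm1}$ gates, and single-qubit Clifford gates.

\begin{table*}
\begin{tabular}{c l | c c c c c | l | c c c}
	\hline\hline
	Step & Gate & $\ell_1$ & $\ell_2$ & $\ell_3$ & $\ell_4$ & $\ell_5$ & Added to $f$ & $e$ & $g$ & $\Delta$\\
	\hline
	1 & $P_{13}^{-1}$ & $\ul{s}$ & $y{+}s$ & $\ul{t}$ & $y{+}t$ & $x{+}y$ & $-[s{+}t]$ & $xyst$ & $y$ & 4\\
	2 & $\CNOT_{15}$ & $\ul{s}$ & $y{+}s$ & $t$ & $y{+}t$ & $\ul{x{+}y}$ & & $x$ & $t$ & 4\\
	3 & $P_{14}^{-1}$ & $\ul{s}$ & $y{+}s$ & $t$ & $\ul{y{+}t}$ & $x{+}y{+}s$ & $-[y{+}s{+}t]$ & $ys$ & $x$ & 0\\
	4 & $\CNOT_{15}$ & $\ul{s}$ & $y{+}s$ & $t$ & $y{+}t$ & $\ul{x{+}y{+}s}$ & & $x$ & $t$ & 4\\
	5 & $P_{45}$ & $s$ & $y{+}s$ & $t$ & $\ul{y{+}t}$ & $\ul{x{+}y}$ & $[x{+}t]$ & $x$ & $s$ & 4\\
	6 & $P_{35}$ & $s$ & $y{+}s$ & $\ul{t}$ & $y{+}t$ & $\ul{x{+}y}$ & $[x{+}y{+}t]$ & $x$ & $s$ & 4\\
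	7 & $M_{34}$ & $s$ & $y{+}s$ & $\ul{t}$ & $\ul{y{+}t}$ & $x{+}y$ & $2y[x{+}s]$ & $t$ & $xs$ & 0\\
	8 & $T_1T_2T_3^\dagger T_4^\dagger T_5^\dagger$ & $s$ & $y{+}s$ & $t$ & $y{+}t$ & $x{+}y$ & $s+[y{+}s]-t-[y{+}t]-[x{+}y]$ & & & \\
	9 & $\CNOT_{13}$ & $\ul{s}$ & $y{+}s$ & $\ul{t}$ & $y{+}t$ & $x{+}y$ & & $xyst$ & $y$ & 4\\
	10 & $P_{35}$ & $s$ & $y{+}s$ & $\ul{s{+}t}$ & $y{+}t$ & $\ul{x{+}y}$ & $[x{+}y{+}s{+}t]$ & $x$ & $st$ & 4\\
	11 & $\CNOT_{13}$ & $\ul{s}$ & $y{+}s$ & $\ul{s{+}t}$ & $y{+}t$ & $x{+}y$ & & $xyst$ & $y$ & 4\\
	12 & $\CNOT_{14}$ & $\ul{s}$ & $y{+}s$ & $t$ & $\ul{y{+}t}$ & $x{+}y$ & & $xys$ & $yt$ & 4\\
	13 & $P_{45}$ & $s$ & $y{+}s$ & $t$ & $\ul{y{+}s{+}t}$ & $\ul{x{+}y}$ & $[x{+}s{+}t]$ & $x$ & $st$ & 4\\
	14 & $\CNOT_{14}$ & $\ul{s}$ & $y{+}s$ & $t$ & $\ul{y{+}s{+}t}$ & $x{+}y$ & & $xys$ & $yt$ & 4\\
	15 & $P_{25}^{-2}$ & $s$ & $\ul{y{+}s}$ & $t$ & $y{+}t$ & $\ul{x{+}y}$ & $-2[x{+}s]$ & $x$ & $t$ & 4\\
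	\hline\hline
\end{tabular}
\caption{
	The logical $T$ gate on the five-qubit code, read from top to bottom.
	Each row shows the parities held by the qubits before the step, with the support of the two-qubit gate underlined.
	The last three columns give the data for \cref{lem:pair}.
	A vector in $\mathbb F_2^4$ is named by its nonzero coordinates, so $ys$ means $(x,y,s,t)=(0,1,1,0)$.
}
\label{tab:circuit}
\end{table*}

The circuit combines two known ideas.
The first is the identity behind the 15-qubit Reed-Muller code~\cite{bravyi2005}: the fifteen nonzero parities of four bits sum to zero modulo eight.
A $T$ gate on $x$ can therefore be replaced by rotations on the other fourteen parities, as is done in distillation circuits~\cite{campbell2017,litinski2019,jacinto2026}.
Here we must also keep the active pair of qubits correctable at every step, and we apply only eleven of these rotations directly.
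For the other three we use the second idea, that a Clifford gate on a stored product of two bits acts as a controlled-$S$ gate on those bits~\cite{selinger2013,jones2013,gidney2018}.
Steps 1--6 store the product $y[x+s]$ in the eigenvalue of $X_3X_4$.
Step 7 then applies the phase $2y[x+s]=y+[x+s]-[x+y+s]$.

\subsection{Logical action}

All entries in the ``Added to $f$'' column are immediate, except that of step 7.
Let $f_j$ denote the phase function after step $j$, so that
\begin{equation}
	f_6=f_0-[s+t]-[y+s+t]+[x+t]+[x+y+t].
\end{equation}
If $y=1$, the four brackets cancel and $f_6=f_0$.
If $y=0$, they sum to $2(x-s)(1-2t)$, whose dependence on $t$ cancels the term $4t(x+s)$ in $f_0$ modulo eight.
Hence
\begin{equation}
	f_6(x,y,s,t+1)-f_6(x,y,s,t)\equiv4y[x+s] \pmod 8.
	\label{eq:and}
\end{equation}
The operator $X_3X_4$ flips $t$.
So the part of the state with given $(x,y,s)$ is an eigenvector of $X_3X_4$ with eigenvalue $(-1)^{y[x+s]}$, and $M_{34}$ adds $2y[x+s]$ to $f$ as claimed.

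The circuit restores the original parities $\ell$.
Let $\Phi$ be the sum of all the added phases.
If $y=1$, then $[v]+[v+y]=1$ for every $v$, and we get
\begin{equation}
	\Phi=-1+1+1-1-(1-x)+1=x.
\end{equation}
If $y=0$, then
\begin{equation}
\begin{split}
	\Phi={}&-2[s+t]+2[x+t]+2s-2t-x\\
	&+2[x+s+t]-2[x+s].
\end{split}
\end{equation}
This equals $0$ for $x=0$ and $1-8t+8st$ for $x=1$.
In all cases $\Phi\equiv x\pmod 8$, so the circuit maps $V$ to $VT$.
Subtracting the contributions of steps 10, 13, and 15 also gives
\begin{equation}
	f_8\equiv f_0+x+2[x+s]-[x+s+t]-[x+y+s+t].
	\label{eq:f8}
\end{equation}

\subsection{Fault tolerance}

The intermediate codes are mostly not stabilizer codes, so we need a direct test of correctability.
For $z,e,g\in\mathbb F_2^4$, define
\begin{equation}
	\Delta f(z)=f(z)-f(z+e)-f(z+g)+f(z+e+g).
\end{equation}
We write $v(e)$ for the value of a parity $v$ on the vector $e$.

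\begin{lemma}
	Consider an encoding of the form in \cref{eq:form} and a pair of qubits $A$.
	Suppose that $x$ is not in the span of the two parities on $A$, and that the other three parities have common kernel $\{0,e\}$.
	Then $A$ is correctable if there is a vector $g$ on which both parities on $A$ vanish, such that either
	\begin{itemize}
		\item[(a)] $x(g)=0$ and $\Delta f\equiv4\pmod8$ everywhere, or
		\item[(b)] $x(g)=1$, $x(e)=0$, and $\Delta f\equiv0\pmod8$ everywhere.
	\end{itemize}
	\label{lem:pair}
\end{lemma}

\begin{proof}
	Let $\sigma_{ab}$ be the partial trace of the encoded operator $\ket a\!\bra b$ over the complement of $A$.
	We must show that $\sigma_{01}=0$ and $\sigma_{00}=\sigma_{11}$.
	We have
	\begin{equation}
		\sigma_{ab}=\frac18\sum\omega^{f(z)-f(z')}\ket{\ell_A(z)}\!\bra{\ell_A(z')},
	\end{equation}
	where the sum is over $z$ and $z'\in\{z,z+e\}$ with $x(z)=a$ and $x(z')=b$.

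	Terms with $z'=z$ occur only if $a=b$.
	They contribute equally to $\sigma_{00}$ and $\sigma_{11}$, because some translation of $z$ flips $x$ and leaves $\ell_A$ unchanged.

	For terms with $z'=z+e$, translating $z$ by $g$ leaves the operator unchanged and multiplies its coefficient by $\omega^{-\Delta f(z)}$.
	In case (a), these terms cancel in pairs within each $\sigma_{ab}$.
	In case (b), they occur only if $a=b$, and the translation matches those in $\sigma_{00}$ with those in $\sigma_{11}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:five}]
	By \cref{lem:ft}, it suffices to apply \cref{lem:pair} before each two-qubit gate.
	In each row of \cref{tab:circuit}, the parities that are not underlined are independent and vanish on $e$.
	The underlined parities vanish on $g$, and $x$ is not in their span.
	Steps 3 and 7 have $x(g)=1$ and $x(e)=0$, and all other steps have $x(g)=0$.
	It remains to check the column $\Delta$.

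	For a parity $v$, we have $\Delta[v]=0$ if $v$ vanishes on $e$ or on $g$.
	Otherwise $\Delta[v]=\pm2$, so that $\Delta(2[v])\equiv4$.
	Also $\Delta f_0\equiv4\beta(e,g)$, where $\beta$ is the alternating bilinear form associated with $xy+xs+xt+st$.
	The values we need are
	\begin{equation}
	\begin{gathered}
		\beta(x,s)=\beta(x,t)=\beta(xyst,y)=\beta(xys,yt)=1,\\
		\beta(ys,x)=\beta(x,st)=0.
	\end{gathered}
	\end{equation}

	\emph{Steps 1--6.}
	At step 1 nothing has been added to $f_0$.
	The parities $s+t$ and $y+s+t$ vanish on the vector $x$, which is $e$ or $g$ in each of steps 2--6.
	The parity $x+t$, present at step 6, vanishes on $g=s$.
	So $\Delta f\equiv4\beta(e,g)$, as listed.

	\emph{Step 7.}
	The right-hand side of \cref{eq:and} is unchanged when both $x$ and $s$ are flipped, so $\Delta f_6\equiv0$.

	For the remaining steps we start from \cref{eq:f8}.
	The term $x$ never contributes, because $x(g)=0$.

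	\emph{Steps 9 and 11.}
	The parities $x+s$ and $x+s+t$ vanish on $g=y$, and $x+y+s+t$ vanishes on $e=xyst$.
	So $\Delta f\equiv4\beta(xyst,y)=4$.

	\emph{Steps 10 and 13.}
	The parities $x+s+t$ and $x+y+s+t$ vanish on $g=st$, and $\beta(x,st)=0$.
	The term $2[x+s]$ contributes $4$.

	\emph{Steps 12 and 14.}
	Step 10 has removed $[x+y+s+t]$, and both $x+s$ and $x+s+t$ vanish on $e=xys$.
	So $\Delta f\equiv4\beta(xys,yt)=4$.

	\emph{Step 15.}
	Now $f\equiv f_0+x+2[x+s]$, and $x+s$ vanishes on $g=t$.
	So $\Delta f\equiv4\beta(x,t)=4$.
\end{proof}

A single fault can spread to several qubits during this circuit.
The code must therefore be used to detect errors here, despite having distance three.

\subsection{Universality and optimality}

Every logical Clifford gate of the five-qubit code can be implemented by single-qubit Clifford gates and qubit permutations~\cite{gottesman1997,yoder2016}.
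These operations preserve distance three, and in a code of distance three every pair is correctable.
By \cref{lem:ft}, the permutations can therefore be carried out with faulty swap gates.
Together with \cref{thm:five}, this gives the first part of the following corollary.
We prove the second part in \cref{app:other}.

\begin{corollary}
	Every logical single-qubit Clifford$+T$ circuit has a fault-tolerant implementation on the five-qubit code.
	The same holds for the \nkd{4}{1}{2} code with one ancilla, and for the \nkd{5}{1}{2} morphed Steane code of Ref.~\cite{vasmer2022}.
	\label{cor:other}
\end{corollary}

Five qubits cannot be improved upon, as we prove in \cref{app:four}.

\begin{restatable}{theorem}{four}
	Every logical gate implemented by a fault-tolerant unitary circuit on a stabilizer code with at most four physical qubits is a Clifford gate.
	\label{thm:four}
\end{restatable}

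\section{Single-layer gates \label{sec:layer}}

We now restrict to circuits consisting of diagonal gates on disjoint sets of qubits, which we call blocks.
A gate does not affect the correctability of a disjoint block.
So by \cref{lem:ft}, such a layer on a code of distance at least two is fault-tolerant exactly when each block is correctable for the code itself.

\begin{theorem}
	For each $d\geq2$, there is a \nkd{d(d+3)/2}{1}{2} CSS code on which a fault-tolerant layer of diagonal gates, each acting on at most $d$ qubits, implements a logical $R_d$ gate.
	\label{thm:layer}
\end{theorem}

\begin{proof}
	Let $a=(a_1,\ldots,a_d)$ be bits.
	We encode $\ket x$ as the uniform superposition over $a$ of
	\begin{equation}
		\ket{a_1,\ldots,a_d}\otimes\bigotimes_{j=1}^d\ket{a_1,\ldots,a_{j-1},x+a_j}.
	\end{equation}
	The first factor is block $0$, and the others are blocks $1,\ldots,d$.
	This is a CSS code with $d+\sum_{j=1}^dj=d(d+3)/2$ qubits.

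	Each block is correctable, because $\overline X$ and $\overline Z$ both have representatives outside it.
	Indeed, flipping $x$ leaves block $0$ unchanged, and flipping both $x$ and $a_j$ leaves block $j$ unchanged.
	The complement of block $1$ contains $a_2$ and $x+a_2$, and the complement of any other block contains $a_1$ and $x+a_1$.
	This also shows that the distance is exactly two.

	Let $p_j=a_1\cdots a_j$, with $p_0=1$.
	From $[x+a_j]=x+a_j-2xa_j$ we get
	\begin{equation}
		p_{j-1}[x+a_j]-p_j=xp_{j-1}-2xp_j .
	\end{equation}
	Multiplying by $2^{j-1}$ and summing over $j$ gives
	\begin{equation}
		\sum_{j=1}^d2^{j-1}p_{j-1}[x+a_j]-\sum_{j=1}^d2^{j-1}p_j=x-2^dxp_d .
		\label{eq:telescope}
	\end{equation}
	On each block $j\geq1$, apply $R_{d-j+1}$ to the last qubit, controlled on the other $j-1$ qubits.
	In units of $2\pi/2^d$, the resulting phase is the first sum in \cref{eq:telescope}.
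	The second sum depends only on $a$, so a diagonal gate on block $0$ can subtract it.
	The total phase is $e^{2\pi ix/2^d}$.
\end{proof}

A similar ladder of controlled rotations with doubling angles appears in the flag circuits of Dasu and Criger~\cite{dasu2026}.
Here the rotations act on disjoint parts of a fixed code.

\begin{example}
	For $d=3$ we obtain a \nkd{9}{1}{2} code, whose codewords are superpositions of
	\begin{equation*}
		\ket{a_1,a_2,a_3}\ket{x+a_1}\ket{a_1,x+a_2}\ket{a_1,a_2,x+a_3}.
	\end{equation*}
	To implement $\overline T$, we apply $T_1^\dagger\,CS_{12}^\dagger\,CCZ_{123}$ to block $0$, and $T$, $CS$, and $CCZ$ to the other three blocks.
	For $d=4$ and $d=5$ our codes have $14$ and $20$ qubits, while the morphed Reed-Muller codes have $19$ and $36$.
\end{example}

These lengths are optimal, even if blocks of any size and arbitrary diagonal gates are allowed.
The proof is in \cref{app:layer}.

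\begin{restatable}{theorem}{layerbound}
	Let $d\geq2$.
	If a fault-tolerant layer of diagonal gates implements $R_d$, in some logical basis and up to a global phase, on an $n$-qubit stabilizer code with one logical qubit, then $n\geq d(d+3)/2$.
	\label{thm:layerbound}
\end{restatable}

\section{Conclusion \label{sec:conc}}

We have shown that the smallest stabilizer code with a fault-tolerant unitary $T$ gate has five qubits.
If the gate must be one layer of diagonal unitaries, then the smallest code encoding one qubit has nine, and in general $d(d+3)/2$ for $R_d$.

These results concern the number of qubits.
The five-qubit circuit is deeper and has more fault locations than the gate on the \nkd{10}{1}{2} code, and we have not compared their logical error rates.
Nor do we know whether fourteen two-qubit gates is the minimum.
Two further questions remain open.
One is whether non-diagonal gates can beat the bound of \cref{thm:layerbound} in a single layer.
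The other is how few qubits suffice for an exact fault-tolerant $R_d$ gate with $d\geq4$ when the depth is unrestricted.

\onecolumngrid
\appendix

\section{Other codes on five qubits \label{app:other}}

Here we complete the proof of \cref{cor:other}.
We convert the code of \cref{eq:code} into the other two codes using Clifford gates with correctable supports.
The inverse conversion has the same property.
By \cref{lem:ft}, we can then convert to the five-qubit code, apply any fault-tolerant gate, and convert back.

First apply $\CNOT_{53}$, whose support is correctable because the code has distance three.
The parities become $(s,\,y+s,\,x+y+t,\,y+t,\,x+y)$.
The pair $\{1,5\}$ is now correctable by case (b) of \cref{lem:pair}, with $e=yst$ and $g=xyt$, since $\beta(yst,xyt)=0$.
Apply $\CNOT_{15}$ and then $CZ_{15}$.
In terms of $a=y+t$ and $b=y+s$, the parities and the phase function are now
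\begin{equation}
	(s,\;b,\;a+x,\;a,\;b+x)\qquad\text{and}\qquad 4(sa+s+xa).
\end{equation}
Next apply $CZ_{14}$, followed by $Z_1S_3S_4^\dagger$ and $H_1$.
Since $4xa+2[a+x]-2a=2x$, the encoding becomes
\begin{equation}
	\ket x\mapsto i^x\ket0\otimes\frac12\sum_{a,b}\ket{b,\;a+x,\;a,\;b+x}.
	\label{eq:412}
\end{equation}
This is the \nkd{4}{1}{2} code with one ancilla.
The factor $i^x$ is a logical Clifford gate and so does not affect the claim.
In \cref{eq:412}, the ancilla together with any one code qubit is correctable.
The pair $\{1,4\}$ was therefore also correctable before $CZ_{14}$.

Finally apply $\CNOT_{41}$, whose support we have just seen to be correctable, and then $\CNOT_{21}$.
Before the second gate, qubits $1$ and $2$ hold $(a,b)$ and the other three qubits determine $(x,a,b)$.
The pair $\{1,2\}$ is thus maximally mixed for every code state, and hence correctable.
The final parities are $(a+b,\,b,\,a+x,\,a,\,b+x)$, with stabilizer group $\langle X_1X_3X_4,\,X_1X_2X_5,\,Z_1Z_3Z_5,\,Z_1Z_2Z_4\rangle$.
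Up to relabeling, this is the morphed Steane code.

\section{Four qubits are not enough \label{app:four}}

We use a theorem of Grassl, Beth, and Pellizzari~\cite{grassl1997}: no three-qubit code of dimension at least two has all three of its qubits correctable.
This holds for arbitrary subspaces, not only for stabilizer codes.
The last step of our proof adapts the commutator argument of Bravyi and K\"onig~\cite{bravyi2013}.

\four*

\begin{proof}
	We may assume that the code encodes at least one qubit.
	By \cref{lem:ft} it has distance at least two.
	The theorem of Ref.~\cite{grassl1997} then forces $n=4$, since a shorter code could be padded to three qubits.

	\emph{The circuit contains only single-qubit gates.}
	Otherwise, some intermediate code has a correctable pair, say $\{1,2\}$, and all its single qubits are correctable.
	Take a two-dimensional subcode and maximally entangle it with a reference qubit $r$.
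	Correctability gives $\rho_{r12}=\frac I2\otimes\rho_{12}$.
	The total state is pure, so
	\begin{equation}
		2\rank\rho_{12}=\rank\rho_{r12}=\rank\rho_{34}\leq4 .
	\end{equation}
	The subcode therefore lies in $\mathcal K\otimes\mathbb C^2\otimes\mathbb C^2$, for some two-dimensional subspace $\mathcal K$ of the first two qubits.
	Treating $\mathcal K$ as a qubit gives a three-qubit code with all qubits correctable, which is a contradiction.
	So $U$ is a tensor product of single-qubit unitaries.

	\emph{Operators of weight two generate the logical Pauli group.}
	We work modulo phases and use a form of the cleaning lemma~\cite{bravyi2009}: a logical Pauli operator $Q$ has a representative outside a set $A$ if it commutes with all logical Pauli operators supported on $A$.
	To see this, note that the normalizer elements supported on $A$ form the symplectic complement, on $A$, of the restrictions of the stabilizers.
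	Taking complements again shows that the restriction of $Q$ to $A$ agrees with that of some stabilizer.

	If the logical operators of weight two generated a proper subgroup, some non-trivial logical $Q$ would commute with all of them.
	By cleaning, $Q$ would have a representative on every pair, of weight exactly two.
	Its representatives on $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$ commute with one another, so any two of them agree on the qubit they share.
	Their product is then proportional to the identity.
	But this product also represents $Q$, which is a contradiction.

	\emph{The logical gate is Clifford.}
	Let $P$ be a logical Pauli operator supported on $\{j,k\}$.
	Then $K=UPU^\dagger$ preserves the code and is a product of single-qubit unitaries on $j$ and $k$.
	Any logical Pauli operator has a representative $Q$ that acts trivially on qubit $j$.
	The commutator $KQK^\dagger Q^\dagger$ preserves the code and is supported on qubit $k$, so it acts on the code as a scalar.
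	Thus the logical action of $K$ commutes with every logical Pauli operator up to a phase, and so it is proportional to a Pauli operator.
	The operators $P$ generate the logical Pauli group, and the theorem follows.
\end{proof}

\section{Optimality of the single-layer codes \label{app:layer}}

We need the following case of the Bose--Burton theorem~\cite{bose1966}, whose short proof we include.

\begin{lemma}
	A set $B$ of nonzero vectors in a finite-dimensional space over $\mathbb F_2$ that meets every subspace of codimension at most $k$ has $|B|\geq2^{k+1}-1$.
	\label{lem:blocking}
\end{lemma}

\begin{proof}
	For $k=0$ the set is nonempty.
	For $k\geq1$, a uniformly random linear functional vanishes on half of $B$ on average, while the zero functional vanishes on all of $B$.
	So some hyperplane contains fewer than half of the elements of $B$.
	By induction it contains at least $2^k-1$ of them.
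\end{proof}

\layerbound*

\begin{proof}
	\emph{Reduction to linear forms.}
	Every stabilizer code has a $Z$-type logical operator $\overline Z$~\cite{gottesman1997}.
	Its eigenstates $\ket{\overline0}$ and $\ket{\overline1}$ are stabilizer states, so their supports in the computational basis are affine subspaces~\cite{dehaene2003}.
	These supports are disjoint translates of one another.
	After conjugating by $X$ gates, which keeps the layer diagonal, we may assume that they are the sets $x=0$ and $x=1$ in a linear subspace $\mathcal U\subseteq\mathbb F_2^n$, where $x$ is a linear form on $\mathcal U$.

	A diagonal gate that preserves the code preserves these supports, so it multiplies each of $\ket{\overline0}$ and $\ket{\overline1}$ by a phase.
	Let $W$ be the space of linear forms on $\mathcal U$, and let $L_j\subseteq W$ be the span of the coordinates in block $j$.
	The phase applied by the gate on block $j$ is a real linear combination of the characters $(-1)^v$ with $v\in L_j$.
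	Hence there are real numbers $c_{j,v}$ such that, on $\mathcal U$,
	\begin{equation}
		\sum_j\sum_{v\in L_j}c_{j,v}(-1)^v\equiv\theta x+\mathrm{const}\pmod{2\pi},
		\qquad\theta=\pm2\pi/2^d .
		\label{eq:phase}
	\end{equation}
	We have $x\notin L_j$, since otherwise $\overline Z$ would have a representative in the correctable block $j$.
	Discard the blocks with $L_j=\{0\}$, and order the rest so that the dimensions $w_j=\dim L_j$ satisfy $w_0\geq w_1\geq\cdots\geq w_m\geq1$.
	Then $n\geq\sum_jw_j$.

	\emph{A blocking set.}
	Let $B=\{x+v:v\in\bigcup_jL_j\}$, which is a set of nonzero forms containing $x$.
	We claim that $B$ meets every subspace of $W$ of codimension at most $d$.
	Such a subspace consists of the forms that vanish on some $G\subseteq\mathcal U$ of dimension at most $d$.
	If $x$ vanishes on $G$, we are done.
	Otherwise $G$ is spanned by vectors $g_1,\ldots,g_d$, possibly repeated, with $x(g_i)=1$.

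	Apply the difference operators $\phi(z)\mapsto\phi(z+g_i)-\phi(z)$ to \cref{eq:phase}, for $i=1,\ldots,d$.
	Each of them maps $x$ to $(-1)^x$ and $(-1)^x$ to $-2(-1)^x$.
	The right-hand side therefore becomes $\pm2^{d-1}\theta\equiv\pi$.
	On the left-hand side, $(-1)^v$ is annihilated unless $v(g_i)=1$ for all $i$.
	So some $v\in\bigcup_jL_j$ has this property, and then $x+v$ vanishes on $G$.
	This proves the claim.

	\emph{Counting.}
	\Cref{lem:blocking} gives
	\begin{equation}
		\sum_{j\geq0}(2^{w_j}-1)\geq2^{d+1}-2 .
		\label{eq:all}
	\end{equation}
	Now fix $1\leq i\leq d$.
	For each block $j<i$, choose $g_j\in\mathcal U$ such that $x(g_j)=1$ and all of $L_j$ vanishes on $g_j$.
	This is possible because $x\notin L_j$.
	Let $W'$ be the space of forms that vanish on these vectors.
	It has codimension at most $i$, so $B\cap W'$ meets every subspace of $W'$ of codimension at most $d-i$.
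	A form $x+v$ lies in $W'$ only if $v(g_j)=1$ for all $j<i$.
	This excludes all of $L_j$ for $j<i$, and at least half of every other $L_j$.
	By \cref{lem:blocking}, $\sum_{j\geq i}2^{w_j-1}\geq2^{d-i+1}-1$, that is,
	\begin{equation}
		\sum_{j\geq i}2^{w_j}\geq\sum_{j=i}^d2^{d+1-j}.
		\label{eq:tails}
	\end{equation}
	In particular, $m\geq d$.

	\emph{From sizes to dimensions.}
	If $w_0=1$, then \cref{eq:all} gives $n\geq2^{d+1}-2\geq d(d+3)/2$.
	So assume that $w:=w_0\geq2$.
	Let $h$ be the piecewise linear function through the points $(0,0)$ and $(2^c,c)$ for $1\leq c\leq w$, continued beyond $2^w$ with its last slope $2^{1-w}$.
	This function is increasing and concave.
	For integers $k\geq0$ it satisfies $h(2^{w+k})=w+2(2^k-1)\geq w+2k$.
	Consequently
	\begin{equation}
		h(2^r)\geq r\quad\text{for all integers }r\geq1,
		\qquad\text{and}\qquad
		w+h(2^d)\geq2d .
		\label{eq:h}
	\end{equation}

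	We finish with the standard argument for weak majorization~\cite{marshall2011}.
	For $1\leq j\leq m$, let $u_j=2^{w_j}$, and let $u_j'=2^{d+1-j}$ if $j\leq d$ and $u_j'=0$ otherwise.
	Let $\lambda_j$ be the right derivative of $h$ at $u_j$, and set $\lambda_0=0$.
	The $u_j$ are non-increasing, so the $\lambda_j$ are non-decreasing.
	Concavity, summation by parts, and \cref{eq:tails} give
	\begin{equation}
		\sum_{j=1}^m\bigl(h(u_j)-h(u_j')\bigr)
		\geq\sum_{j=1}^m\lambda_j(u_j-u_j')
		=\sum_{i=1}^m(\lambda_i-\lambda_{i-1})\sum_{j=i}^m(u_j-u_j')\geq0 .
	\end{equation}
	Since $h(u_j)=w_j$, we conclude from \cref{eq:h} that
	\begin{equation}
		n\geq w+\sum_{j=1}^mw_j
		\geq w+h(2^d)+\sum_{r=1}^{d-1}h(2^r)
		\geq2d+\frac{d(d-1)}2=\frac{d(d+3)}2 .
	\end{equation}
\end{proof}

\end{document}
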